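\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{cory}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\fr}{\mathfrak}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\res}{\operatorname{res}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

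\begin{document}

\title[Novikov-Shubin invariants and asymptotic cones]{Cone-equivalent nilpotent groups with different Novikov-Shubin invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Novikov-Shubin invariants of a nilpotent group are not determined by its asymptotic cone, not even up to a universal constant factor. For every $c\ge 3$ we find $c-1$ groups of class $c$ with a common cone whose second Novikov-Shubin invariants are, up to an arbitrarily small error, in the ratio $1:2:\dots:(c-1)$. It follows that Sauer's quasi-isometry invariance theorem fails once the additive error is allowed to grow like a positive power of the radius, however small. Finally we show that an invariant of the group can also be smaller than all the invariants of its cone.
\end{abstract}

\maketitle

Let $\Ga$ be a finitely generated torsion-free nilpotent group. Take a finite model for its classifying space, and let $d_p$ be the coboundary operator on the square-summable $p$-cochains of the universal cover. The $p$-th \textit{Novikov-Shubin invariant} of $\Ga$ is
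$$
\al_p(\Ga):=\liminf_{\la\to0^+}\frac{\log N_p(\la)}{\log \la},
\qquad N_p(\la):=\mu_{d_{p-1}^*d_{p-1}}\big((0,\la^2]\big),
$$
where $\mu$ stands for the spectral measure. It does not depend on the model, and with this normalization $\al_p(\Z^n)=n$ for $1\le p\le n$. These numbers govern the large-time decay of the heat kernel on differential forms. A general reference is \cite[Chapter 2]{Lueck}.

By Pansu's theorem \cite{Pansu}, the asymptotic cone of $\Ga$ is a Carnot group. Its Lie algebra $\gr\Ga$ is the graded Lie algebra associated to the lower central series of the real Malcev Lie algebra of $\Ga$. Two groups are called \textit{cone-equivalent} if these graded Lie algebras are isomorphic.

\begin{problem}\label{prob-main}
Do cone-equivalent nilpotent groups have the same Novikov-Shubin invariants?
\end{problem}

Several results point towards a positive answer. By Varopoulos's theorem \cite{VSC}, $\al_1(\Ga)$ is the degree of growth $D(\Ga)$, which depends only on $\gr\Ga$. Sauer \cite{Sauer} proved that all the $\al_p$ are quasi-isometry invariants in a class of amenable groups which contains the nilpotent ones. In higher degrees, the computations and estimates known to us are for graded groups (Lott \cite{Lott}, Rumin \cite{Rumin1,Rumin2}), and they rely on the dilations of the group.

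On the other hand, two quasi-isometry invariants are known to see more than the cone: the Betti numbers (Shalom \cite{Shalom}) and the Dehn function (Llosa Isenrich, Pallier and Tessera \cite{LPT}). We know of no earlier answer to Problem \ref{prob-main} in any degree in which $\al_p$ is not given by the growth. Our first theorem answers it negatively in the lowest possible degree.

\begin{theorem}\label{thm-up}
Let $c\ge3$ and $\eps>0$. There are cone-equivalent groups $\Ga_1,\ldots,\Ga_{c-1}$ of nilpotency class $c$, and an integer $m$, such that $\Ga_1$ is a lattice in the common cone, $|D(\Ga_1)/m-c|<\eps$, and
$$
\left|\frac{\al_2(\Ga_k)}{m}-k\right|<\eps \qquad\text{for } k=1,\ldots,c-1.
$$
\end{theorem}

\begin{remarks}
(i) For a lattice in a Carnot group of class $c$, Rumin's estimates \cite{Rumin2} give $D/c\le\al_2\le D$. So for large $c$ the groups with one fixed cone already spread over almost all of this interval.

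(ii) The groups in Theorem \ref{thm-up} are large, but a negative answer to Problem \ref{prob-main} does not need that. Remark \ref{rem-small} gives a pair of Hirsch length $9$.

(iii) Our examples are central products. Their use for lowering Dehn functions goes back to Olshanskii and Sapir \cite{OS} and Young \cite{Young}. The idea of comparing a central product with its cone is taken from \cite{LPT}.
\end{remarks}

Following Cornulier \cite{Cornulier}, we can measure how far two cone-equivalent groups are from being quasi-isometric. Let us say that they are \textit{$O(r^\eps)$-equivalent} if their Malcev completions can be identified as sets in such a way that, for every $r\ge 1$ and all pairs of points within distance $r$ of the identity, each of the two distances is at most $C$ times the other plus $Cr^\eps$. For $\eps=0$ this implies that the groups are quasi-isometric, so Sauer's theorem applies. It does not extend to any positive $\eps$.

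\begin{cory}\label{cory-sbe}
For every $\eps>0$ there are two $O(r^\eps)$-equivalent nilpotent groups with different second Novikov-Shubin invariants.
\end{cory}

The cone is a degeneration of the group, and Theorem \ref{thm-up} might suggest that degenerating can only create small spectrum. Our second theorem shows that there is no such semicontinuity.

\begin{theorem}\label{thm-down}
Let $A$ be a finitely generated torsion-free nilpotent group of class at least $3$, and let $n>D(A)$. There is a group $\Ga$, cone-equivalent to $A\times\Z^{2n}$, such that
$$
\min_p\al_p(\Ga)\ \le\ D(A)+n\ <\ 2n\ \le\ \min_p\al_p(A\times\Z^{2n}).
$$
\end{theorem}

When $A$ is a lattice in a Carnot group, $A\times\Z^{2n}$ is a lattice in the cone of $\Ga$.

Our methods give bounds rather than exact values, and Theorem \ref{thm-down} does not identify the degree in which the drop occurs. In particular we leave the following open.

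\begin{problem}
Can $\al_2(\Ga)$ be smaller than the second Novikov-Shubin invariant of a lattice in the cone of $\Ga$? For groups of class $c$, can it be more than $c-1$ times larger?
\end{problem}

Section \ref{sec-tools} collects the estimates needed in degree two, and Section \ref{sec-up} deduces Theorem \ref{thm-up} and Corollary \ref{cory-sbe} from them. Section \ref{sec-char} gives an estimate of another kind, which reduces the search for small spectrum to a family of finite matrices. It is applied in Section \ref{sec-down} to prove Theorem \ref{thm-down}. The appendix contains a computation with Jordan blocks.

\vspace{5pt}\textbf{Notation.} Apart from Lie groups and free groups, all groups are finitely generated, torsion-free and nilpotent. Their real Malcev Lie algebras are denoted by the corresponding Gothic letters. We write $\ga_i$ for the terms of the lower central series, $[g,h]=ghg^{-1}h^{-1}$, and $B_\La(r)$ for the ball of radius $r$ in a word metric on $\La$.

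Matrices over $\C[\Ga]$ act on $l^2(\Ga)^\nu$ by left convolution, and columns over $\C[\Ga]$ are also regarded as vectors in $l^2(\Ga)^\nu$. The trace $\tau$ is the unnormalized von Neumann trace, and spectral measures are taken with respect to it. The letter $C$ denotes positive constants which may change from line to line. They never depend on the parameters $\ell$, $L$, $\la$, $\xi$ and $r$.

\section{Estimates in the case of commuting subgroups}\label{sec-tools}

We use three standard facts.

\vspace{5pt}\textbf{(F1)} (Guivarc'h \cite{Guivarch}, Bass \cite{Bass}.) Write the Lie algebra of $\La$ as $V_1\oplus\dots\oplus V_c$, where $V_i$ is a complement of $\ga_{i+1}$ in $\ga_i$, and put $\rho(X):=\max_i\|X_i\|^{1/i}$. The word length of $g\in\La$ is comparable to $\rho(\log g)$. Up to an additive constant, the same holds for a left-invariant Riemannian distance on the Malcev completion. The size of $B_\La(r)$ is comparable to $r^{D(\La)}$, where $D(\La)=\sum_i i\dim V_i$.

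\vspace{5pt}\textbf{(F2)} (Varopoulos, see \cite[Chapter VI]{VSC}.) For a finite generating set $S$ of $\La$ put $\Delta_S:=\sum_{s\in S}(s-1)^*(s-1)$. Then $\mu_{\Delta_S}([0,\la^2])\le C\la^{D(\La)}$. This is the spectral form of the upper bound on return probabilities. The measure $\mu_{\Delta_S}$ does not change when $\La$ is regarded as a subgroup of a larger group.

\vspace{5pt}\textbf{(F3)} (\cite[Theorem 2.55]{Lueck}.) The number $\al_2(\Ga)$ can be computed from the complex of any finite presentation of $\Ga$. In terms of Fox derivatives, its coboundary operators are
$$
(d_0f)_s=(s-1)f,\qquad (d_1\om)_R=\sum_s\frac{\partial R}{\partial s}\,\om_s,
$$
where $s$ runs over the generators and $R$ over the relators.

\vspace{5pt}
We bound spectral measures from below by the following form of the coherent state method of Berezin \cite{Berezin} and Lieb \cite{Lieb}.

\begin{lemma}\label{lem-test}
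Let $T$ be a positive $\nu\times\nu$ matrix over $\C[\Ga]$. Let $\om_1,\ldots,\om_j\in\C[\Ga]^\nu$ be non-zero columns with $\langle T\om_i,\om_i\rangle\le\la^2\|\om_i\|_2^2$, and put $Q:=\sum_i\om_i\om_i^*$. Then
$$
\mu_T([0,2\la^2])\ge\frac{\tau(Q)}{2\|Q\|}.
$$
If all the $\om_i$ are orthogonal to $\ker T$, the same bound holds for $\mu_T((0,2\la^2])$.
\end{lemma}
\begin{proof}
Let $\Pi$ be the spectral projection of $T$ for the interval in question. By Markov's inequality $\|\Pi\om_i\|_2^2\ge\frac12\|\om_i\|_2^2$. Therefore
$$
\|Q\|\,\tau(\Pi)\ge\tau(\Pi Q)=\sum_i\|\Pi\om_i\|_2^2\ge\frac12\sum_i\|\om_i\|_2^2=\frac12\tau(Q).\qedhere
$$
\end{proof}

Upper bounds on spectral measures come from the next lemma. It is a K\"unneth-type computation, and the point is that the two subgroups may intersect. For related estimates in terms of normal subgroups see \cite{LRS}.

\begin{lemma}\label{lem-commuting}
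If $\Ga$ is generated by subgroups $A$ and $K$ which commute with each other, then $\al_2(\Ga)\ge\min(D(A),D(K))$.
\end{lemma}
\begin{proof}
Let $S$ and $S'$ be finite generating sets of $A$ and $K$. Take a finite presentation of $\Ga$ on the disjoint union of $S$ and $S'$ whose relators include $[x,y]$ for all $x\in S$, $y\in S'$. The entry of $d_1\om$ at $[x,y]$ is $(x-1)\om_y-(y-1)\om_x$. So $\|d_0^*\om\|^2+\|d_1\om\|^2$ is at least
$$
\Big\|\sum_x(x-1)^*\om_x+\sum_y(y-1)^*\om_y\Big\|^2+\sum_{x,y}\|(x-1)\om_y-(y-1)\om_x\|^2.
$$
Since $x$ and $y$ commute, we have
$$
\langle(x-1)^*\om_x,(y-1)^*\om_y\rangle=\langle(y-1)\om_x,(x-1)\om_y\rangle.
$$
Hence the terms which mix some $\om_x$ with some $\om_y$ cancel, and
$$
\|d_0^*\om\|^2+\|d_1\om\|^2\ge\sum_x\langle\Delta_{S'}\om_x,\om_x\rangle+\sum_y\langle\Delta_S\om_y,\om_y\rangle.
$$
The operator $d_0d_0^*+d_1^*d_1$ agrees with $d_1^*d_1$ on $(\ker d_1)^\perp$. By the min-max principle and (F2),
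$$
N_2(\la)\le|S|\,\mu_{\Delta_{S'}}([0,\la^2])+|S'|\,\mu_{\Delta_S}([0,\la^2])\le C\la^{D(K)}+C\la^{D(A)}.\qedhere
$$
\end{proof}

Finally we need slowly varying probability measures.

\begin{lemma}\label{lem-bumps}
(1) Let $F$ be a free nilpotent group and let $I\subset\C[F]$ be the augmentation ideal. For integers $\ell\ge1$ there are probability measures $a_\ell$, supported in $B_F(C\ell)$, such that for every $j\ge 0$ and $X\in I^j$ we have
$$
\|Xa_\ell\|_\infty\le C_X\,\ell^{-j-D(F)}.
$$

(2) Let $K$ be any group. For integers $L\ge1$ there are probability measures $b_L$, supported in $B_K(L)$, such that for every $g\in K$ we have
$$
\|b_L\|_\infty\le CL^{-D(K)},\qquad\|(g-1)b_L\|_\infty\le C_gL^{-1-D(K)}.
$$
\end{lemma}
\begin{proof}
(1) The Malcev completion of $F$ has dilations $\delta_t$. Fix a smooth compactly supported function $\eta\ge0$ on it which is positive at the identity. By (F1) the function $g\mapsto\eta(\delta_{1/\ell}g)$ on $F$ is supported in $B_F(C\ell)$, and its sum is comparable to $\ell^{D(F)}$. Let $a_\ell$ be its normalization. The case $j=0$ is clear.

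For $j\ge1$ we may assume that $X=(g_1-1)\cdots(g_j-1)$. Write $\delta_{1/\ell}g_i=\exp Y_i$, so that $\|Y_i\|\le C/\ell$, and let $U$ denote left translation of functions on the Malcev completion. We have to show that
$$
\|(U(\exp Y_1)-1)\cdots(U(\exp Y_j)-1)\eta\|_\infty\le C\ell^{-j}.
$$
Substitute $U(\exp Y)-1=\int_0^1U(\exp tY)\,dU(Y)\,dt$ and move all the translations to the left. This replaces each $Y_i$ by its image under the adjoint action of an element of a fixed compact set. What remains is an average of translates of $j$-th derivatives of $\eta$ along right-invariant vector fields of size at most $C/\ell$, and the bound follows.

(2) Normalize the function $g\mapsto\max(L-|g|,0)$. By (F1) its sum is comparable to $L^{1+D(K)}$.
\end{proof}

\section{Values of the second invariant on a fixed cone}\label{sec-up}

Let $A$ be a group of class $c\ge3$ and let $K$ be a group of class less than $c$. Let $Z\subset\ga_2K$ be a central subgroup such that $K/Z$ is torsion-free, and let $\psi\colon Z\to\ga_cA$ be an injective homomorphism. The \textit{central product} is
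$$
A\times_ZK:=(A\times K)\big/\{(\psi(z)^{-1},z)\colon z\in Z\}.
$$
It contains $A$ and $K$ as commuting subgroups with intersection $Z=\psi(Z)$. It is an extension of $K/Z$ by $A$, so it is torsion-free, and it has class $c$.

\begin{lemma}\label{lem-cone}
The group $A\times_ZK$ is cone-equivalent to $A\times(K/Z)$.
\end{lemma}
\begin{proof}
Let $\fr g$ be the Lie algebra of the central product. Since $\fr a$ and $\fr k$ commute, $\ga_i\fr g=\ga_i\fr a+\ga_i\fr k$. In particular $\ga_c\fr g=\ga_c\fr a$, and this ideal contains $\fr z$. So
$$
\fr g/\ga_c\fr g=(\fr a/\ga_c\fr a)\oplus(\fr k/\fr z).
$$
This identifies the two graded Lie algebras in degrees below $c$, and in degree $c$ both are equal to $\ga_c\fr a$. A bracket of total degree $c$ which involves an element of $\fr k$ vanishes in both, because $[\fr a,\fr k]=0$ and $\ga_c\fr k=0$. The remaining brackets are those of $\fr a$.
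\end{proof}

Thus in the cone the subgroup $Z$ has weight $c$, and it no longer belongs to $K$. The next proposition shows that $\al_2$ counts $Z$ with the weight which it has in $K$. When $K$ is trivial, the upper bound is the easier half of Rumin's formula $\al_2(F)=D(F)/c$ from \cite{Rumin2}.

\begin{proposition}\label{prop-bounds}
Let $F$ be the free nilpotent group of class $c$ on at least two generators, and let $\Ga=F\times_ZK$. Put $e:=c$ if $Z$ is trivial, and $e:=c-1$ otherwise. Then
$$
\min(D(F),D(K))\ \le\ \al_2(\Ga)\ \le\ D(K)+\frac{D(F)-c\rk Z}{e}.
$$
\end{proposition}
\begin{proof}
The lower bound is Lemma \ref{lem-commuting}. For the upper bound we present $\Ga$ on the free generators $x_i$ of $F$ and generators $y_j$ of $K$, with the following finitely many relators:
\begin{itemize}
\item[(a)] the commutators of length $c+1$ in the $x_i$;
\item[(b)] defining relators of $K$;
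\item[(c)] the commutators $[x_i,y_j]$;
\item[(d)] for each $z$ in a basis of $Z$, a word $w_zv_z^{-1}$, where $v_z$ is a word in the $y_j$ which represents $z$, and $w_z$ is a product of commutators of length $c$ in the $x_i$ and their inverses which represents $\psi(z)$.
\end{itemize}
Recall that the Fox derivatives of an element of the $j$-th term of the lower central series of a free group lie in the $(j-1)$-st power of the augmentation ideal \cite{Fox}. So the derivatives with respect to the $x_i$ lie in $I^c$ for the relators (a), and in $I^{c-1}$ for the relators (d).

Let $\ell$ be a large integer, and put
$$
\zeta:=\rk Z,\qquad L:=\ell^e,\qquad V:=\ell^{D(F)-c\zeta}L^{D(K)}.
$$

\vspace{5pt}\textbf{Claim A.} If $f$ is supported in $B_F(C\ell)$ and $f'$ is supported in $B_K(CL)$, then the product $ff'\in\C[\Ga]$ is supported on at most $CV$ elements, and $\|ff'\|_\infty\le C\ell^{c\zeta}\|f\|_\infty\|f'\|_\infty$.
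\vspace{5pt}

Consider the $\ell^{c\zeta}$ elements $z\in Z$ whose coordinates in a fixed basis lie in $[0,\ell^c)$. By (F1) each of them has length at most $C\ell$ in $F$, because $Z\subset\ga_cF$. It has length at most $C\ell^{c/2}\le CL$ in $K$, because $Z\subset\ga_2K$. So every element $gh$ of $B_F(C\ell)B_K(CL)$ has at least $\ell^{c\zeta}$ factorizations $(gz^{-1})(zh)$ with factors in balls of comparable radii. This gives the bound on the support.

Conversely, two factorizations of the same element differ by an element of $Z\cap B_F(2C\ell)$. By (F1) there are at most $C\ell^{c\zeta}$ such elements. This gives the bound on the supremum, and Claim A is proved.

\vspace{5pt}
Let $u:=a_\ell b_L$, where $a_\ell$ and $b_L$ are the measures from Lemma \ref{lem-bumps}. It is a probability measure on $\Ga$. Since $F$ and $K$ commute, Lemma \ref{lem-bumps} and Claim A show that for $X\in I^q$ we have
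\begin{equation}\label{eq-smooth}
\|Xu\|_2\le C_X\,\ell^{-q}V^{-1/2},\qquad
\|(y_j-1)Xu\|_2\le C_X\,\ell^{-q}L^{-1}V^{-1/2}.
\end{equation}

Let $R$ be the relator $[x_1,[x_1,\ldots,[x_1,x_2]\ldots]]$ of type (a), in which $x_1$ appears $c$ times. Define a $1$-cochain $\om$ by
$$
\om_{x_i}:=\Big(\frac{\partial R}{\partial x_i}\Big)^*u,\qquad\om_{y_j}:=0.
$$
It is the image under $d_1^*$ of the $2$-cochain which equals $u$ at $R$ and vanishes at the other relators. So $\om$ is orthogonal to $\ker d_1$. Each $\om_{x_i}$ lies in $I^cu$, and is supported on at most $CV$ elements.

\vspace{5pt}\textbf{Claim B.} We have $\|d_1\om\|_2\le C\ell^{-c}L^{-1}V^{-1/2}$.
\vspace{5pt}

The entries of $d_1\om$ at the relators (a) lie in $I^{2c}u$. The entries at the relators (b) vanish, and the entry at $[x_i,y_j]$ is $-(y_j-1)\om_{x_i}$. The entries at the relators (d) lie in $I^{2c-1}u$, and such relators exist only when $L=\ell^{c-1}$. In each case the bound follows from \eqref{eq-smooth}.

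\vspace{5pt}\textbf{Claim C.} We have $\|\om\|_2\ge C^{-1}\ell^{-c}V^{-1/2}$.
\vspace{5pt}

Let $h\colon\Ga\to\Z$ be the homomorphism which sends $x_1$ to $1$ and all the other generators to $0$. It induces a ring homomorphism $h_*\colon\C[\Ga]\to\C[t^{\pm1}]$. For every word $w$ we have
$$
\frac{\partial[x_1,w]}{\partial x_2}=(x_1-[x_1,w])\frac{\partial w}{\partial x_2},
$$
so $h_*(\partial R/\partial x_2)=(t-1)^c$. Hence $h_*(\om_{x_2})=(t^{-1}-1)^ch_*(u)$, where $h_*(u)$ is a probability measure on $\Z$. The $c$-th difference of the polynomial $n^c$ is $c!$, and therefore
$$
\Big|\sum_{g\in\Ga}\om_{x_2}(g)\,h(g)^c\Big|=c!.
$$
On the support of $\om_{x_2}$ we have $|h|\le C\ell$, so $\|\om_{x_2}\|_1\ge C^{-1}\ell^{-c}$. Claim C follows by the Cauchy--Schwarz inequality.

\vspace{5pt}
Claims B and C give $\|d_1\om\|_2\le CL^{-1}\|\om\|_2$. For $Q=\om\om^*$ we have
$$
\|Q\|\le\sum_i\|\om_{x_i}\|_1^2\le CV\|\om\|_2^2=CV\tau(Q).
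$$
So Lemma \ref{lem-test}, applied to $T=d_1^*d_1$, shows that $N_2(C/L)\ge1/(CV)$. Letting $\ell\to\infty$ we obtain $\al_2(\Ga)\le\log V/\log L$, which is the stated upper bound.
\end{proof}

\begin{remark}\label{rem-small}
Let $F$ be free nilpotent of class $3$ on two generators, so that $D(F)=10$ and $\ga_3F\cong\Z^2$. Let $K$ be the product of two copies of the $3$-dimensional Heisenberg group, and identify its centre $Z$ with $\ga_3F$. Then $D(K)=8$, and $F\times_ZK$ is cone-equivalent to $F\times\Z^4$. Proposition \ref{prop-bounds} gives
$$
\al_2(F\times\Z^4)\le4+\tfrac{10}3<8\le\al_2(F\times_ZK).
$$
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm-up}]
Let $W(s,j)$ be the rank of $\ga_j/\ga_{j+1}$ in the free group on $s$ generators. By Witt's formula, $W(s,j)$ is a polynomial in $s$ with leading term $s^j/j$.

Let $F$ be free nilpotent of class $c$ on $s$ generators, and put $m:=W(s,c)$. For $2\le j\le c-1$ let $s_j$ be the largest integer such that $m_j:=W(s_j,j)\le m$. Let $M_j$ be free nilpotent of class $j$ on $s_j$ generators, and put $\bar M_j:=M_j/\ga_jM_j$. As $s\to\infty$ we have
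\begin{equation}\label{eq-witt}
m_j=m+o(m),\qquad D(F)=cm+o(m),\qquad \sum_jD(\bar M_j)=o(m).
\end{equation}
The last relation holds because $D(\bar M_j)=O(s_j^{j-1})$, while $s_j^j$ is comparable to $m$.

Define
$$
\Ga_1:=F\times\prod_{j}\bar M_j.
$$
This is a product of free nilpotent groups, so it is a lattice in its own cone. For $2\le k\le c-1$ define
$$
K_k:=M_k\times\prod_{j\ne k}\bar M_j,\qquad Z_k:=\ga_kM_k,\qquad\Ga_k:=F\times_{Z_k}K_k,
$$
using any embedding of $Z_k\cong\Z^{m_k}$ into $\ga_cF\cong\Z^m$. By Lemma \ref{lem-cone} each $\Ga_k$ is cone-equivalent to $\Ga_1$, and by \eqref{eq-witt} we have $D(\Ga_1)=cm+o(m)$.

Let $k\ge2$. By \eqref{eq-witt} we have $D(K_k)=km+o(m)$ and $D(F)-cm_k=o(m)$. Since $k<c$, both bounds in Proposition \ref{prop-bounds} are equal to $km+o(m)$.

For $k=1$, Proposition \ref{prop-bounds} with trivial $Z$ gives $\al_2(\Ga_1)\le m+o(m)$. Lemma \ref{lem-commuting}, applied to $\Ga_1$ itself and its central subgroup $\ga_cF\cong\Z^m$, gives $\al_2(\Ga_1)\ge m$. It remains to take $s$ large.
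\end{proof}

\begin{proof}[Proof of Corollary \ref{cory-sbe}]
Take $c\ge\max(3,2/\eps)$ and the groups $\Ga_1$, $\Ga_2$ just constructed, with $s$ so large that $\al_2(\Ga_1)\ne\al_2(\Ga_2)$. We check that they are $O(r^{2/c})$-equivalent. This is a simple instance of the argument in \cite{Cornulier}.

Since $\bar M_2=\Z^{s_2}$, the two Lie algebras can be defined on the same graded vector space, so that (F1) holds for both with the same $\rho$. Their brackets differ by an alternating map $\beta$ which factors through the summand $\R^{s_2}$ of degree $1$, and takes values in the central summand $\ga_c\fr f$ of degree $c$. So in exponential coordinates the two values of $x^{-1}y$ differ by $\pm\frac12\beta(x,y)$.

If $\rho(x),\rho(y)\le Cr$, then $\|\beta(x,y)\|\le Cr^2$, and hence $\rho(\beta(x,y))\le Cr^{2/c}$. The function $\rho$ is subadditive with respect to vector addition, so (F1) finishes the proof.
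\end{proof}

\section{Estimates in the case of a family of characters}\label{sec-char}

For $\xi\in H^1(\Ga;\R)$ the cup product with $\xi$ has square zero, so it turns $H^*(\Ga;\R)$ into a complex. We call $\xi$ \textit{resonant} if this complex is not exact. It is a classical observation of Novikov that this complex is the first-order approximation to the cohomology twisted by a small character (see \cite{Farber}). The next proposition converts resonance into small spectrum.

\begin{proposition}\label{prop-resonant}
Let $\varphi\colon\Ga\to\Z^q$ be a surjective homomorphism, where $q\ge1$. Assume that every class in $\varphi^*H^1(\Z^q;\R)$ is resonant. Then
$$
\min_p\al_p(\Ga)\le D(\Ga)-\frac q2.
$$
\end{proposition}
\begin{proof}
Let $\nu$ be the number of cells in a finite classifying space of $\Ga$. Regard $d=\bigoplus_pd_p$ as a $\nu\times\nu$ matrix over $\Z[\Ga]$, and put $E:=d+d^*$.

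We identify $\xi\in\R^q$ with the class $g\mapsto\langle\xi,\varphi(g)\rangle$, and put $\chi_\xi(g):=e^{i\langle\xi,\varphi(g)\rangle}$. Applying $\chi_\xi$ to all the entries of $d$ and $E$ gives complex matrices $d(\xi)$ and $E(\xi)=d(\xi)+d(\xi)^*$.

\vspace{5pt}\textbf{Claim.} For $\|\xi\|\le1$ there is a unit vector $v_\xi\in\C^\nu$ with $\|E(\xi)v_\xi\|\le C\|\xi\|^2$.
\vspace{5pt}

Write $d(\xi)=d(0)+d'(\xi)+O(\|\xi\|^2)$, where $d'$ is linear in $\xi$, and put $E'(\xi):=d'(\xi)+d'(\xi)^*$. Let $P$ be the orthogonal projection onto $\ker E(0)\cong H^*(\Ga;\C)$.

The map $Pd'(\xi)P$ is the connecting homomorphism of the coefficient sequence
$$
0\to\C\to\C[t]/(t^2)\to\C\to0,
$$
in which $g\in\Ga$ acts on the middle term as $1+it\langle\xi,\varphi(g)\rangle$. So up to a sign in each degree it is the cup product with $i\xi$. Since $\xi$ is resonant, the sum of this map and its adjoint is not injective on $\ker E(0)$. In other words, there is a unit vector $v\in\ker E(0)$ with $PE'(\xi)v=0$.

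It follows that $E'(\xi)v=E(0)v'$ for some $v'\perp\ker E(0)$ with $\|v'\|\le C\|\xi\|$. Then $\|v-v'\|\ge1$ and $\|E(\xi)(v-v')\|\le C\|\xi\|^2$, which proves the claim.

\vspace{5pt}
Let $L$ be a large integer. Let $b$ be the function $b_L$ on $\Ga$ from Lemma \ref{lem-bumps}(2), rescaled so that $\|b\|_2=1$. By that lemma and (F1), $\|(g-1)b\|_2\le C_g/L$ for every $g\in\Ga$. Let $b_\xi$ be the pointwise product of $b$ and $\overline{\chi_\xi}$. Then
$$
\|g\,b_\xi-\chi_\xi(g)b_\xi\|_2=\|(g-1)b\|_2\le C_g/L.
$$
So the unit vectors $\om_\xi:=v_\xi\otimes b_\xi\in\C[\Ga]^\nu$ satisfy
\begin{equation}\label{eq-dirac}
\|E\om_\xi\|_2\le\|E(\xi)v_\xi\|+C/L\le C/L\qquad\text{when }\|\xi\|\le L^{-1/2}.
\end{equation}

Let $M$ be an integer multiple of $L$, with the ratio $M/L$ fixed, which exceeds the absolute values of all the coordinates of $\varphi$ on $B_\Ga(2L)$. Let $\Xi$ be the set of those $\xi\in\frac{2\pi}M\Z^q$ for which $\|\xi\|\le L^{-1/2}$, and put $Q:=\sum_{\xi\in\Xi}\om_\xi\om_\xi^*$. Then
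$$
\tau(Q)=|\Xi|\ge C^{-1}L^{q/2}.
$$

To bound $\|Q\|$, note that $\om_\xi\om_\xi^*\le\mathrm{Id}\otimes b_\xi b_\xi^*$, and that $b_\xi b_\xi^*$ is the pointwise product of $bb^*$ and $\overline{\chi_\xi}$. The function $bb^*$ is bounded by $1$ and supported in $B_\Ga(2L)$. We enlarge the sum over $\Xi$ to the sum over all of $\frac{2\pi}M\Z^q/2\pi\Z^q$. By orthogonality of characters and the choice of $M$, the resulting sum of the elements $b_\xi b_\xi^*$ is $M^q$ times the restriction of $bb^*$ to $\ker\varphi$. Hence
$$
\|Q\|\le M^q\,|B_\Ga(2L)\cap\ker\varphi|\le CL^{D(\Ga)}.
$$
The last inequality holds because $B_\Ga(CL)$ contains $L^q$ translates of $B_\Ga(2L)\cap\ker\varphi$ which lie in different fibres of $\varphi$.

By \eqref{eq-dirac} and Lemma \ref{lem-test},
$$
\mu_{E^2}([0,C^2/L^2])\ge C^{-1}L^{q/2-D(\Ga)}.
$$
The $l^2$-Betti numbers of an infinite amenable group vanish \cite[Theorem 7.2]{Lueck}, so the left-hand side is equal to $2\sum_pN_p(C/L)$. Hence there is a degree $p$ such that $N_p(C/L)\ge C^{-1}L^{q/2-D(\Ga)}$ for infinitely many $L$, and the proposition follows.
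\end{proof}

\section{Groups with smaller invariants than their cones}\label{sec-down}

Let $A$ and $n$ be as in Theorem \ref{thm-down}, and let $c$ be the class of $A$. Let $H_{2n+1}$ be the integral Heisenberg group of dimension $2n+1$, and let $Z$ be its centre. We identify a generator of $Z$ with a non-trivial element of $\ga_cA$, and define
$$
\Ga:=A\times_ZH_{2n+1}.
$$
By Lemma \ref{lem-cone} this group is cone-equivalent to $A\times\Z^{2n}$. In particular $D(\Ga)=D(A)+2n$. Let $\varphi\colon\Ga\to\Ga/A=\Z^{2n}$ be the quotient map.

\subsection{The direct product}\mbox{}

\begin{lemma}\label{lem-product}
For every $p$ we have $\al_p(A\times\Z^{2n})\ge2n$.
\end{lemma}
\begin{proof}
Use the product of a finite classifying space of $A$ with $2n$ circles, each having one vertex and one edge. The Laplacian of a tensor product of complexes is the sum of the Laplacians of the factors. In every degree the circles together contribute $\Delta_S\cdot\mathrm{Id}$, where $S$ is the standard basis of $\Z^{2n}$. By the min-max principle and (F2), $N_p(\la)\le C\la^{2n}$.
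\end{proof}

\subsection{The central product}\mbox{}

\begin{lemma}\label{lem-resonant}
Every class $\xi\in\varphi^*H^1(\Z^{2n};\R)$ is resonant.
\end{lemma}
\begin{proof}
This is clear for $\xi=0$, so let $\xi\ne0$. By Nomizu's theorem \cite{Nomizu}, the algebra $H^*(\Ga;\R)$ is the cohomology of the Lie algebra $\fr g$.

Let $z\in\fr g$ span the Lie algebra of $Z$. After a symplectic change of basis, $\fr g$ is spanned by $\fr a$ and vectors $x_1,y_1,\ldots,x_n,y_n$ with the following properties: they commute with $\fr a$, the only non-zero brackets between them are $[x_i,y_i]=z$, and $\xi=x_n^*$. Let $\fr g'$ be spanned by $\fr a$ and the $x_i,y_i$ with $i<n$. Then
$$
\fr n:=\ker\xi=\fr g'\oplus\R y_n,\qquad H^*(\fr n)=H^*(\fr g')\oplus y_n^*\wedge H^*(\fr g').
$$

Since $z$ is central, contraction with $z$ induces an operator $\iota_z$ on $H^*(\fr g')$. (Operators of this kind were studied by Cairns and Jessup \cite{CJ}.) We first show that $\iota_z\ne0$.

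Put $\fr q:=\fr g'/\R z=(\fr a/\R z)\oplus\R^{2n-2}$. The central extension $\fr g'\to\fr q$ has the Gysin sequence
$$
H^{p}(\fr g')\longrightarrow H^{p-1}(\fr q)\xrightarrow{\ \kappa\ }H^{p+1}(\fr q)\longrightarrow H^{p+1}(\fr g').
$$
Here the first map is contraction with $z$, the map $\kappa$ is the product with the class of the extension, and the last map is the pull-back. The operator $\iota_z$ is the contraction followed by the pull-back. By exactness, $\iota_z\ne0$ if and only if $\ker\kappa$ is not contained in the image of $\kappa$, that is, if and only if $\kappa$ has a Jordan block of size $1$.

We have $H^*(\fr q)=H^*(\fr a/\R z)\otimes\bigwedge(\R^{2n-2})^*$, and up to a sign $\kappa=\kappa_0\otimes1+1\otimes\sigma$. Here $\kappa_0$ is the product with a class in $H^2(\fr a/\R z)$, and $\sigma$ is the product with the symplectic form. The Jordan blocks of $\kappa_0$ have size at most $\dim\fr a\le D(A)<n$. So Lemma \ref{lem-jordan} in the appendix gives a block of size $1$ for $\kappa$, and $\iota_z\ne0$.

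Now consider the Wang sequence of the ideal $\fr n\subset\fr g$,
$$
H^{p-1}(\fr n)\xrightarrow{\ \theta\ }H^{p-1}(\fr n)\xrightarrow{\ j\ }H^p(\fr g)\xrightarrow{\ \res\ }H^p(\fr n)\xrightarrow{\ \theta\ }H^p(\fr n).
$$
Here $\theta$ is induced by $\operatorname{ad}x_n$, and $j\circ\res$ is the product with $\xi$. The derivation $\operatorname{ad}x_n$ vanishes on $\fr g'$ and sends $y_n$ to $z$, so $\theta=\pm y_n^*\wedge\iota_z$. Hence $\theta\ne0$ and $\theta^2=0$.

Take a non-zero class $u$ in the image of $\theta$. Since $\theta u=0$, we have $u=\res(w)$ for some $w\in H^*(\fr g)$. Then $\xi\wedge w=j(u)=0$, because $j\circ\theta=0$. On the other hand $w$ is not a multiple of $\xi$, because multiples of $\xi$ restrict to zero on $\fr n$. So $\xi$ is resonant.
\end{proof}

\subsection{Conclusion}\mbox{}

\begin{proof}[Proof of Theorem \ref{thm-down}]
By Lemma \ref{lem-resonant} we can apply Proposition \ref{prop-resonant} with $q=2n$. It gives
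$$
\min_p\al_p(\Ga)\le D(\Ga)-n=D(A)+n.
$$
This is less than $2n$ because $n>D(A)$. The last inequality in the theorem is Lemma \ref{lem-product}.
\end{proof}

\appendix
\section{A computation with Jordan blocks}

\begin{lemma}\label{lem-jordan}
Let $\kappa_0$ be a nilpotent operator on a finite-dimensional real vector space, and assume that it has a Jordan block of size $k\le n$. Let $\sigma$ be the product with the symplectic form on $\bigwedge(\R^{2n-2})^*$. Then $\kappa_0\otimes1+1\otimes\sigma$ has a Jordan block of size $1$.
\end{lemma}
\begin{proof}
Write $J_k$ for a vector space with a nilpotent operator which has a single block of size $k$. On a tensor product of two such spaces we take the sum of the two operators. The block $J_k$ is the raising operator in the $k$-dimensional irreducible representation of $\fr{sl}_2$, so the Clebsch--Gordan formula gives
$$
J_k\otimes J_l=J_{k+l-1}\oplus J_{k+l-3}\oplus\dots\oplus J_{|k-l|+1}.
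$$

The exterior algebra of a symplectic plane is $J_2\oplus J_1\oplus J_1$, and $\bigwedge(\R^{2n-2})^*$ is its $(n-1)$-st tensor power. Since $k-1\le n-1$, this tensor power has $J_2^{\otimes(k-1)}$ as a direct summand, and hence also $J_k$. So the space in the statement has $J_k\otimes J_k$ as a direct summand, and hence also $J_1$.
\end{proof}

\end{document}
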